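\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\FT}{FT}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\acFp}{\overline{\F}_p}
\newcommand{\card}[1]{\left|{#1}\right|}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
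\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The spectra of Frobenius-twisted Niho exponents and a converse to Niho's last conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Helleseth, Katz, and Li proved Niho's last conjecture: for even $m$, the decimation $4(2^m-1)+1$ gives at most five crosscorrelation values. We extend their theorem to the Niho exponents $s(q-1)+1$, where $q=p^m$, for which $s/(s-1)\equiv ap^k/b \pmod{q+1}$. The prime $p$ and the integer $k$ are arbitrary, so the associated polynomial may have degree of order $\sqrt q$. We give an explicit set that contains the spectrum. When $a$ and $b$ are below a small power of $q$, all members of this set up to a prescribed size occur, with at most one exception. As a consequence we list all exponents in this range that have at most five values. In characteristic two, Niho's exponent completes the list. In characteristic three there is a further exponent, given by $5s\equiv 6$, with the same five normalized values.
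\end{abstract}

\section{Introduction}

An m-sequence and its decimation by $d$ are most useful together when their crosscorrelation takes only a few small values. The same values govern the nonlinearity of the power permutation $x\mapsto x^d$ and the weights of a cyclic code with two primitive nonzeros; see the appendix of \cite{Kat12}. All three can be read from one character sum. Throughout the paper $p$ is a prime, $q=p^m$, $F=\F_{q^2}$, $\bar c=c^q$, and $U=\{x\in F: x\bar x=1\}$ is the unit circle.

\begin{definition}[Niho exponent and Weil sum]
A {\it Niho exponent} is an integer $d=s(q-1)+1$ with $\gcd(d,q^2-1)=1$, or equivalently $\gcd(2s-1,q+1)=1$. Its {\it Weil sum} at $c\in F$ is
\[
W_{F,d}(c)=\sum_{x\in F}\psi\bigl(\Tr_{F/\F_p}(x^d-cx)\bigr),
\]
where $\psi$ is the canonical additive character of $\F_p$.
\end{definition}

The parameter $s$ matters only modulo $q+1$, and we read fractions modulo $q+1$. The exponents $p^jd^{\pm1}$ modulo $q^2-1$ have the same spectrum as $d$ and are called {\it equivalent} to it. The theorem of Niho \cite{Nih72} and Rosendahl \cite{Ros06}, in the form proved in \cite[Section 2]{HKL21}, says that $W_{F,d}(c)=(Z(c)-1)q$, where
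\begin{equation}\label{eq:niho}
Z(c)=\card{\{x\in U: x^{2s-1}-cx^s-\bar c x^{s-1}+1=0\}}.
\end{equation}
We therefore study the set $\cZ=\{Z(c):c\in F^*\}$.

There are at most four values for $s=2$ \cite{Nih72,Hel76}, and for $p=2$ and $s=2^k/(2^k\pm1)$ \cite{DFHR06}. The binary exponent $2^m+3$ has at most five \cite{Hel76}. The distribution for $s=3$ is known in every characteristic \cite{XLZH16,XLZH17,XY23}. For $s=4$ the degree in \eqref{eq:niho} allows eight values, and the last conjecture of Niho's thesis predicted that at most five occur when $p=2$ and $m$ is even.

\begin{theorem}[Helleseth, Katz, and Li \cite{HKL21}]\label{thm:HKL}
Let $p=2$ and $s=4$. Then $\cZ\subseteq\{0,1,2,3,5\}$ if $m$ is even, and $\cZ\subseteq\{0,1,2,3,4,5\}$ if $m$ is odd.
\end{theorem}

Xiong and Yan \cite{XY26} have since found the frequencies of these values, and Xia, Li, Zeng, and Helleseth \cite{XLZH26} have found those for $s=5/4$ with $p=2$ and $m$ even. A current list of results is in \cite[Table 1]{CLXZ26}. The papers \cite{HKL21,XY26,XLZH26} each treat one polynomial of small degree. We ask which other exponents lose values as Niho's does, and which have at most five. We answer both questions within a class that contains every fixed rational $s\neq0,1$ and the family of \cite{DFHR06}, and in which the degree can grow with $q$.

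\begin{definition}[Type and height]
A Niho exponent has {\it type $(a,b,k)$} if $a$ and $b$ are coprime positive integers not divisible by $p$, $k$ is an integer, and
\[
sb\equiv (s-1)\,ap^k \pmod{q+1}.
\]
Its {\it height} is the least value of $a+b$ over its types.
\end{definition}

Every Niho exponent has a type, and the height places no restriction on $k$. If $d$ has type $(a,b,k)$, then $qd$ has parameter $1-s$ and type $(b,a,-k)$, while $d^{-1}$ has parameter $s/(2s-1)$ and type $(a,b,k+m)$. Height two is the family of \cite{DFHR06}. For the other exponents, the spectrum depends on how well $k/m$ is approximated by fractions with small denominator.

\begin{definition}[Relation and degree]
Let $d$ have type $(a,b,k)$ with $ab>1$. A {\it relation} is a pair $(r,i)$ of coprime integers with $1\le r\le m$. Put $l=rk-im$ and write $p^l(a/b)^r=A/B$ in lowest terms. The {\it degree} of the relation is $N=A+B$. A relation of least degree is {\it minimal}.
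\end{definition}

Replacing $d$ by $qd$ if necessary, we may assume that $l\geq0$, so that $A=a^rp^l$ and $B=b^r$. If $2p\mid A$, then $N$ is odd, and we define a sign by the Jacobi symbols
\[
\varepsilon=\left(\frac{-q}{N}\right)\quad\text{if $r$ is odd},\qquad
\varepsilon=\left(\frac{abp^k}{N}\right)\quad\text{if $r$ is even}.
\]

\begin{theorem}\label{thm:main}
Let $d$ be a Niho exponent of type $(a,b,k)$ with $ab>1$, and take a relation with $l\ge0$. Put $\nu=\gcd(a,q+1)+\gcd(b,q+1)$ and
\[
\cS=\{0,1,\ldots,N\}\setminus
\begin{cases}
\emptyset & \text{if $l=0$,}\\
\{N-1\} & \text{if $l>0$ and $2p\nmid A$,}\\
\{N-2,N-1\} & \text{if $2p\mid A$ and $\varepsilon=1$,}\\
\{N-3,N-1,N\} & \text{if $2p\mid A$ and $\varepsilon=-1$.}
\end{cases}
\]
\begin{enumerate}[(i).]
\item We always have $\cZ\subseteq\cS\cup\{\nu\}$.
\item For every $J$ there is a $\delta>0$, depending only on $J$, with the following property. Suppose that $a+b\le q^\delta$, and that the relation is minimal or has $N\le J$. Then every $j\le J$ in $\cS\cup\{\nu\}$ belongs to $\cZ$, except possibly $j=N-1$ when $l=0$.
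\end{enumerate}
\end{theorem}

Theorem \ref{thm:HKL} is part (i) for $p=2$, type $(1,3,2)$, and relation $(1,0)$, where $N=7$ and $\varepsilon=-1$. Our proof needs no computer calculation. The main content of Theorem \ref{thm:main}, however, lies in the relations with $r>1$ and in the uniformity in $k$. For example, let $p=2$, $4\mid m$, and $s=2\sqrt q/(2\sqrt q-3)$. Clearing the denominator in \eqref{eq:niho} leaves a polynomial of degree $2\sqrt q+3$. The relation $(2,1)$ has $N=13$ and $\varepsilon=-1$, so $\cZ=\{0,1,\ldots,9,11\}$ for all large $m$. When the minimal degree tends to infinity and $a+b=q^{o(1)}$, we show that $Z(c)$ is asymptotically Poisson with mean one (Theorem \ref{thm:moments}).

We deduce a converse to Niho's conjecture.

\begin{theorem}\label{thm:five}
There is an absolute constant $\delta>0$ such that a Niho exponent of height at most $q^\delta$ has $\card{\cZ}\le5$ if and only if it is equivalent to $s(q-1)+1$ for one of the following:
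\begin{enumerate}[(i).]
\item $p=2$ and $s=2^k/(2^k-1)$ for some $k$;
\item $p$ is odd and $s=2$;
\item $p=2$ and $s=3/2$, which is equivalent to the exponent $2^m+3$;
\item $p=3$ and $s=3$;
\item $p=2$, $m$ is even, and $s=3$ or $s=4$;
\item $p=3$, $m$ is even, and $s=6/5$.
\end{enumerate}
The listed exponents have at most five values for every $q$ for which they are Niho exponents. In (iv)--(vi) one has $\cZ\subseteq\{0,1,2,3,5\}$.
\end{theorem}

Case (vi) gives a Niho exponent exactly when $4\mid m$. It is a ternary counterpart of Niho's exponent, and it does not appear in \cite[Table 1]{CLXZ26}.

These results fall short of a classification of all residues $s$, since our $\delta$ is small. For odd $p$ some restriction is needed: Helleseth's exponent with $s=(q+1)/2$ \cite{Hel76} has $Z(c)\le2$ for $c\ne\pm1$, and hence at most five values. For $p=2$ and large $m$ we do not know whether the restriction can be dropped.

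The idea that a parity law explains missing values comes from \cite{HKL21}. Our treatment of parity uses the lifting method of Stickelberger and Swan \cite{Swa62} and Berlekamp's discriminant \cite{Ber76}; related uses of fourth powers in characteristic two occur in \cite{CCG08,SY20}. The group theory follows the usual approach to trinomials and sectional monodromy, as in \cite{Kad21}. To handle arbitrary $k$, we replace one equation of large degree by a cycle of equations of small degree. This is a variant of Weil descent as used in \cite{RW11}, with a root of Frobenius like those that define the Suzuki and Ree groups \cite{DL76}. General point counts for difference equations appear in \cite{Hru04,HHYZ24}.

Section \ref{sec:fixed} turns the root count into a count of fixed points on a set of at most $N$ elements. Section \ref{sec:mono} finds the monodromy group of that set and proves Theorem \ref{thm:main}(i). Section \ref{sec:moments} estimates the moments of $Z$ uniformly in $k$. Section \ref{sec:spectrum} completes the proofs.

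\section{An Equivalent Fixed-Point Problem}\label{sec:fixed}

In this section we first express $Z(c)$ through M\"obius maps, and then use a relation to lower the degree. We write $G=\PGL_2$, $\iota(z)=1/z$, and $\phi$ for the map that raises coordinates to the $p$th power. Points of varieties are taken over $\acFp$ unless we say otherwise.

\subsection{M\"obius maps of the unit circle}

Let $d$ have type $(a,b,k)$, and let $\rho$ be the residue of $ap^k$ modulo $q+1$. Then $s(\rho-b)\equiv\rho$ and $(s-1)(\rho-b)\equiv b$. Since $\gcd(a,b)=1$, the residue $\rho-b$ is a unit, and so is $\rho+b\equiv(2s-1)(\rho-b)$. In particular, the type determines $s$, and $a+b$ is odd when $p$ is odd.

The stabilizer of $U$ in $G$ is $G_U=\{M:\phi^m(M)=\iota M\iota\}$. It is conjugate to $\PGL_2(\F_q)$ and is sharply $3$-transitive on $U$. For $M\in G_U$ put
\[
Z(M)=\card{\{x\in U: x^{ap^k}=M(x^b)\}}.
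\]

\begin{lemma}\label{lem:mobius}
The multiset of values $Z(M)$ with $M\in G_U$ consists of $q+1$ copies of the multiset of values $Z(c)$ with $c\in F\setminus U$, together with $q+1$ copies of $1$. Also $Z(0)=1$. For $c\in U$ we have $Z(c)\le\nu$, with equality for some $c$ if $ab\le q$.
\end{lemma}
\begin{proof}
The substitution $x\mapsto x^{\rho-b}$ turns the equation in \eqref{eq:niho} into
\[
x^{\rho+b}-cx^\rho-\bar cx^b+1=0.
\]
Hence $Z(0)=1$, and for $c\notin U$ we have $Z(c)=Z(M_c)$, where $M_c(z)=(\bar cz-1)/(z-c)$. By counting, $G_U$ consists of the maps $uM_c$ and $z\mapsto uz$ with $u\in U$. Each map $z\mapsto uz$ gives one solution. If $u=\theta^{\rho+b}$ with $\theta\in U$, then the substitution $x\mapsto\theta x$ gives $Z(uM_c)=Z(c\theta^{-b})$. This proves the first claim.

For $c\in U$ the equation is $(x^\rho-\bar c)(x^b-c)=0$, so $Z(c)\le\nu$. If $ab\le q$, choose an $ab$th power $c\ne1$ in $U$. The factors then have $\gcd(a,q+1)$ and $\gcd(b,q+1)$ zeros in $U$. A common zero would satisfy $x^{\rho+b}=1$, which forces $x=c=1$.
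\end{proof}

\subsection{The cyclic system}

From now on $ab>1$, and $(r,i)$ is a relation with $l\ge0$. For $j\in\Z$ put
\[
t_j=\lfloor jm/r\rfloor,\qquad v_j=t_{j+1}-t_j,\qquad l_j=k+t_j-t_{j+i}.
\]
The sequences $v_j$ and $l_j$ have period $r$, and their sums over a period are $m$ and $l$. Since $r\le m$ and $|l_j-l/r|<1$, we have
\begin{equation}\label{eq:indices}
v_j\ge1,\qquad 0\le l_j\le\lceil l/r\rceil,\qquad l_{j+1}+v_{j+i}=l_j+v_j.
\end{equation}

\begin{definition}[The map $\Phi$]
Let $Y$ be a variety over $\F_p$ with an involution $\iota$. Identify $Y^r$ with the set of sequences $(y_j)_{j\in\Z}$ such that $y_{j+r}=\iota(y_j)$. Define $\Phi\colon Y^r\to Y^r$ by $(\Phi y)_{j+1}=\phi^{v_j}(y_j)$.
\end{definition}

The map $\Phi$ is bijective on points, and $\Phi^r=\iota\phi^m$ and $\Phi^{2r}=\phi^{2m}$. Its fixed points are the sequences $(\phi^{t_j}(y))_j$ with $\phi^m(y)=\iota(y)$.

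Give $G$ the involution $M\mapsto\iota M\iota$, and define $\cY\subseteq G^r\times(\PP^1)^r$ by
\begin{equation}\label{eq:system}
z_{j+i}^{\,ap^{l_j}}=M_j(z_j^b)\qquad(j\in\Z).
\end{equation}
By \eqref{eq:indices}, $\Phi$ maps $\cY$ bijectively to itself. At the fixed sequence attached to $(M,x)\in G_U\times U$, equation \eqref{eq:system} is the image under $\phi^{t_j}$ of $x^{ap^k}=M(x^b)$. We have proved the following.

\begin{lemma}\label{lem:fixed}
For $M\in G_U$, let $\pi_M$ be the permutation that $\Phi$ induces on the fiber of $\cY\to G^r$ over $(\phi^{t_j}(M))_j$. Then $Z(M)$ is the number of fixed points of $\pi_M$.
\end{lemma}

To study the fibers, we visit the indices in the order $0,i,2i,\ldots$. For $0\le j<r$ put $w_j=z_{ji}$ and $a_j=ap^{l_{ji}}$. Put $L_j=M_{ji}$ for $j<r-1$, and $L_{r-1}=\iota^iM_{(r-1)i}$. Since $\gcd(r,i)=1$, these are coordinates on $G^r\times(\PP^1)^r$, and \eqref{eq:system} becomes
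\begin{equation}\label{eq:cycle}
w_{j+1}^{a_j}=L_j(w_j^b)\qquad(j\in\Z/r\Z).
\end{equation}
Note that $\prod_j a_j=A$.

\begin{lemma}\label{lem:fibers}
\begin{enumerate}[(i).]
\item The map $\cY\to G^r$ is finite and flat of degree $N$.
\item A solution of \eqref{eq:cycle} in $\Gm^r$ is multiple if and only if $B\prod_jK_j'(1)=A$ in $\acFp$, where $K_j(z)=L_j(w_j^bz)/w_{j+1}^{a_j}$. In particular, it is simple if $l>0$.
\item Suppose that $L_0,\ldots,L_{r-2}$ are the identity and $L_{r-1}=L$. Then the formula $w_j=z^{b^ja_j\cdots a_{r-2}}$ maps the solutions of
\begin{equation}\label{eq:single}
z^A=L(z^B)
\end{equation}
injectively to solutions of \eqref{eq:cycle}.
\end{enumerate}
\end{lemma}
\begin{proof}
On a complete curve inside a fiber we would have $a_j\deg w_{j+1}=b\deg w_j$ for all $j$. This gives $A=B$, which is false. So each fiber is a finite complete intersection, and the map is finite and flat. By B\'ezout's theorem on $(\PP^1)^r$, its degree is the coefficient of $\prod_j\xi_j$ in $\prod_j(a_j\xi_{j+1}+b\xi_j)$, which is $A+B$.

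In logarithmic coordinates the Jacobian determinant is $\pm(A-B\prod_jK_j'(1))$, which gives (ii). Part (iii) follows by substitution. The map is injective because the exponents of $z$ in $w_0$ and $w_{r-1}$ are coprime.
\end{proof}

\section{The Monodromy Group}\label{sec:mono}

For generic $L$, equation \eqref{eq:single} has the form
\begin{equation}\label{eq:quad}
z^N+uz^A+vz^B+w=0.
\end{equation}
This polynomial is irreducible and separable over $\acFp(u,v,w)$. Let $\Gamma_0$ be its Galois group. By Lemma \ref{lem:fibers}, the open set $\Omega\subseteq G^r$ over which $\cY$ has $N$ distinct points is nonempty, and the geometric monodromy group $\Gamma$ of $\cY$ over $\Omega$ contains $\Gamma_0$. We bound $\Gamma$ from below in Subsection \ref{sub:lower} and from above in Subsection \ref{sub:parity}. In Subsection \ref{sub:excluded} we draw the consequences for $\cZ$.

\subsection{A single equation}\label{sub:lower}

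We use two facts about a primitive group of degree $N$ that does not contain $\Alt(N)$. By Marggraf's theorem \cite[Theorem 7.4B]{DM96}, it has no subgroup that is transitive on $e$ points and fixes the others, where $1<e<N/2$. By a theorem of Jones \cite[Theorem 1.2]{Jon14}, if it contains a cycle with exactly two fixed points, then $N-1$ is a prime power. The second fact depends on the classification of finite simple groups.

\begin{lemma}\label{lem:single}
Any two distinct roots of \eqref{eq:quad} are algebraically independent over $\acFp$. The group $\Gamma_0$ contains $\Alt(N)$, and it equals $\Sym(N)$ if $2p\nmid A$.
\end{lemma}
\begin{proof}
Distinct solutions of \eqref{eq:single} have distinct $A$th powers and distinct $B$th powers, since $L$ is invertible and $\gcd(A,B)=1$. Any three elements of $\Gm$ with this property solve \eqref{eq:single} for a unique $L$. Thus the variety of maps $L$ with three distinct marked solutions in $\Gm$ is open in $\Gm^3$. This proves the first claim and shows that $\Gamma_0$ is $3$-transitive, hence primitive.

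Suppose that some specialization of \eqref{eq:quad} has one root of multiplicity $e$ and otherwise simple roots. Over the completed local ring of the parameter space, Hensel's lemma gives a factor of degree $e$ and $N-e$ linear factors. The first factor is irreducible, because it defines a completed local ring of the smooth hypersurface \eqref{eq:quad}. So a subgroup of $\Gamma_0$ is transitive on $e$ roots and fixes the others.

If $l=0$, the specialization $(z^A-1)(z^B-1)$ yields a transposition, so $\Gamma_0=\Sym(N)$. Now let $l>0$. If $B>1$, take $w=0$ and general $u,v$. Then $e=\min(A,B)$, and Marggraf's theorem gives $\Gamma_0\supseteq\Alt(N)$. If $B=1$, the maps $L(z)=\lambda z$ yield an $(A-1)$-cycle that fixes $0$ and $\infty$. Here $a>1$, so $N-1=a^rp^l$ is not a prime power, and the theorem of Jones gives $\Gamma_0\supseteq\Alt(N)$.

It remains to find an odd permutation when $l>0$ and $2p\nmid A$. Consider the family $\lambda=(z^A-1)(z^B-u)$ near $\lambda=0$, for a general constant $u$. If $p$ is odd, the valuation of the discriminant is the total order of $d\lambda/dz=Bz^{B-1}(z^A-1)$ on the fiber $\lambda=0$. This is the odd number $A$, so the discriminant is not a square.

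If $p=2$, then $A/2$ is odd, and the fiber has a double point at each $\zeta$ with $\zeta^{A/2}=1$. With $z=\zeta(1+y)$ we have $\lambda=c_2y^2+c_3y^3+O(y^4)$, where $c_2=\zeta^B+u$ and $c_3=\zeta^B$. Let $y^2+\sigma_1y+\sigma_2=0$ be the Eisenstein equation of $y$ over $\acFp((\lambda))$. Reduction modulo $\lambda^2$ gives $c_2\sigma_2\equiv\lambda$ and $c_2\sigma_1\equiv c_3\sigma_2$. The Artin--Schreier class of this quadratic extension is therefore
\[
\sigma_2/\sigma_1^2=\zeta^{-2B}(\zeta^B+u)^3\lambda^{-1}+O(1).
\]
The sign character corresponds to the sum of these classes over $\zeta$. The residue of the sum is a polynomial in $u$ with linear coefficient $3A/2\ne0$. So for general $u$ the sum has a simple pole, and the sign character is nontrivial.
\end{proof}

\subsection{Parity}\label{sub:parity}

In characteristic two we need a local statement. Berlekamp's criterion \cite{Ber76} says that a separable polynomial with roots $y_1,\ldots,y_n$ has an even Galois group if and only if
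\[
S=\sum_{u<v}\frac{y_uy_v}{(y_u+y_v)^2}
\]
has the form $\eta^2+\eta$ in the ground field.

\begin{lemma}\label{lem:local}
Let $\Bbbk$ be an algebraically closed field of characteristic $2$. Let $\lambda=P^4+Q^4y^e$, where $P,Q\in\Bbbk[[y]]$, $P(0)=0$, $Q\ne0$, and $e\in\{1,3\}$. Then the absolute Galois group of $\Bbbk((\lambda))$ acts on the conjugates of $y$ by even permutations.
\end{lemma}
\begin{proof}
Lift $P$ and $Q$ to the ring $\cO$ of Witt vectors of $\Bbbk$, keeping $P(0)=0$, and define $\lambda$ by the same formula. Put $R=\cO[[\lambda]]$. By Weierstrass preparation, $\cO[[y]]=R[y]$ is finite and free over $R$, and $\lambda'=d\lambda/dy$ generates its different. Thus the discriminant $D$ of $y$ is a unit times $\Nm(\lambda')$, and $\Tr(H/\lambda')\in R$ for every $H\in\cO[[y]]$.

Let $R'$ be the localization of $R$ at the prime $2R$. Its residue field is $\Bbbk((\lambda))$. We have $\lambda'=eE^2+4H$, where $E=Q^2y^{(e-1)/2}$ and $H\in\cO[[y]]$. Take norms in $eE^2=\lambda'(1-4H/\lambda')$. The last factor has norm congruent to $1-4\Tr(H/\lambda')$ modulo $8R'$, so
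\[
D\equiv\gamma\Nm(E)^2\pmod{8R'}\qquad\text{for some }\gamma\in R^*.
\]
On the other hand, $(y_u-y_v)^2=(y_u+y_v)^2-4y_uy_v$ gives $D\equiv\Delta^2(1-4S)$ modulo $8R'$, where $\Delta=\prod_{u<v}(y_u+y_v)$. Both $\Delta$ and $\Nm(E)$ are units of $R'$.

Comparing the two congruences modulo $2$, we see that the residue of $\Delta/\Nm(E)$ is a unit of $\Bbbk[[\lambda]]$. Write $\Delta/\Nm(E)=\gamma_1(1+2\eta)$ with $\gamma_1\in R^*$ and $\eta\in R'$. Then
\[
\gamma/\gamma_1^2\equiv1+4(\eta^2+\eta+S)\pmod{8R'}.
\]
Since $R\cap4R'=4R$, the residue of $\eta^2+\eta+S$ lies in $\Bbbk[[\lambda]]$. By Hensel's lemma, every element of that ring has the form $\eta_1^2+\eta_1$. Berlekamp's criterion now applies.
\end{proof}

\begin{proposition}\label{prop:group}
We have $\Gamma=\Alt(N)$ if $2p\mid A$, and $\Gamma=\Sym(N)$ otherwise.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:single}, we need only show that the sign character is trivial when $2p\mid A$. Note that $b$ is then odd.

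It suffices to prove triviality when one $L_j$ varies, over the algebraic closure $\Bbbk$ of the function field of the others. Indeed, the character then comes from that function field, so it is unchanged when $L_j$ is replaced by a general constant. Doing this for each $j$ in turn shows that it is trivial. By cyclic symmetry we may let $L=L_{r-1}$ vary. Since $\Bbbk$ is perfect, we may replace the $w_j$ and the coefficients of the other $L_j$ by suitable $p$-power roots, and so assume that $a_0=\cdots=a_{r-2}=a$ and $a_{r-1}=ap^l$.

Let $\cC$ be the normalization of the complete curve defined by the first $r-1$ equations of \eqref{eq:cycle}; we do not need it to be connected. The last equation is $f=L(g)$, where $f=w_0^{ap^l}$ and $g=w_{r-1}^b$ have degrees $A$ and $B$ on $\cC$. The map $g$ is a tower of extractions of $b$th roots, so it is tame and all its ramification indices are odd.

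By Bertini's irreducibility theorem, we may restrict $L$ to a general line in $\PP^3\supset G$. This line meets the quadric of singular matrices in two points, so along it the equation takes the form $\lambda=f_1g_1$. Here $\lambda$ is a coordinate on the line, and $f_1$ and $g_1$ are M\"obius transforms of $f$ and $g$ whose divisors are disjoint. As $\PP^1$ is simply connected, it is enough to show that every inertia group of $\lambda\colon\cC\to\PP^1$ acts evenly.

Let $p$ be odd. Then $f_1$ is a $p$th power, so $d\lambda=f_1\,dg_1$, and $dg_1$ has even order everywhere. At any point of $\PP^1$, the valuation of the discriminant thus has the same parity as the total order of $f_1$ on the fiber. This total is $0$ or $\pm A$, which is even.

Let $p=2$. Then $l\ge2$, so $f_1$ is a fourth power. Take a point $\xi\in\cC$. After inverting $\lambda$, $f_1$, and $g_1$ if necessary, we may assume that $\lambda(\xi)$ is finite. Choose a uniformizer $y$ with $g_1=c+y^e$, where $c$ is constant and $e$ is odd, possibly negative. Every exponent in the expansion of $\lambda-\lambda(\xi)$ is then congruent to $0$ or $e$ modulo $4$, so Lemma \ref{lem:local} applies.
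\end{proof}

\subsection{Excluded values}\label{sub:excluded}

\begin{proposition}\label{prop:excluded}
We have $Z(M)\in\cS$ for every $M\in G_U$.
\end{proposition}
\begin{proof}
Lemmas \ref{lem:fixed} and \ref{lem:fibers} give $Z(M)\le N$, so we may assume that $l>0$. If the fiber has a multiple point, that point has a coordinate equal to $0$ or $\infty$. Then $\Phi^r=\iota\phi^m$ sends it to a different multiple point, and neither is fixed by $\pi_M$. Hence $Z(M)\le N-4$ in this case.

Otherwise $\pi_M$ permutes $N$ points, so $Z(M)\ne N-1$. An even permutation cannot fix exactly $N-2$ points, and an odd one cannot fix exactly $N$ or $N-3$. So it remains to show that $\pi_M$ has sign $\varepsilon$ when $2p\mid A$.

By Proposition \ref{prop:group}, the variety of orderings of the fibers over $\Omega$ has two components. The map $\Phi$ either preserves or exchanges them, and $\pi_M$ is even or odd accordingly. The sign is therefore independent of $M$.

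To compute it, take $M$ to be the identity if $i$ is odd, and $\iota$ if $i$ is even, in which case $r$ is odd. After inverting some coordinates, we are in the situation of Lemma \ref{lem:fibers}(iii) with $L=\iota$. So the fiber is a cyclic group of order $N$, on which $\Phi$ acts as a power map $z\mapsto z^\theta$. From $\Phi^r=\iota\phi^m$ we get $\theta^r\equiv-q\pmod N$. If $i$ is odd, then $(\Phi^iz)_{j+i}=\phi^{k-l_j}(z_j)$ and \eqref{eq:system} give $b\theta^i\equiv ap^k\pmod N$. By the Zolotarev--Frobenius lemma, the sign of $\pi_M$ is $\left(\frac{\theta}{N}\right)$. The first congruence shows that this is $\varepsilon$ when $r$ is odd, and the second shows it when $r$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For $c\notin U$, use Lemma \ref{lem:mobius} and Proposition \ref{prop:excluded}. For $c\in U$, either $Z(c)=\nu$ or $Z(c)\le a+b-1$. The last number is at most $N-1$. It is at most $N-2$ if $l>0$, and at most $N-4$ if $2p\mid A$, since then $A-a\ge3$. So $Z(c)\in\cS\cup\{\nu\}$.
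\end{proof}

\section{Uniform Moment Estimates}\label{sec:moments}

Write $(z)_n=z(z-1)\cdots(z-n+1)$, and put
\[
T_n=\sum_{M\in G_U}(Z(M))_n,\qquad \mu_n=T_n/(q^3-q).
\]
In this section we show that $\mu_n$ is close to $1$. The monodromy group alone saves a factor $q^{1/(2r)}$, which is too little when $r$ is large. A second argument, in Subsection \ref{sub:drop}, gives a saving that improves as $r$ grows.

Let $X\subseteq\Gm^n$ be the set of points $x$ such that the coordinates of $x^a$ are distinct and those of $x^b$ are distinct. Any $n$ distinct solutions counted by $Z(M)$ form a point of $X\cap U^n$, and
\begin{equation}\label{eq:X}
\card{X\cap U^n}=q^n+O_n\bigl((a+b)q^{n-1}\bigr).
\end{equation}
As $G_U$ is $3$-transitive, it follows that
\begin{equation}\label{eq:low}
\mu_n=1+O\bigl((a+b)/q\bigr)\qquad(n\le3).
\end{equation}

Now let $n\ge4$ and $h=n-3$. For distinct $z_1,\ldots,z_n\in\PP^1$, let $\chi(z)\in\Aff^h$ list the images of $z_4,\ldots,z_n$ under the M\"obius map that sends $z_1,z_2,z_3$ to $0,1,\infty$. Define $\alpha,\beta\colon X\to\Aff^h$ by $\alpha(x)=\chi(x^a)$ and $\beta(x)=\chi(x^b)$. These maps are smooth of relative dimension $3$ and are invariant under $\iota$. In particular, they send $X\cap U^n$ into $\F_q^h$. By sharp $3$-transitivity,
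\begin{equation}\label{eq:T}
T_n=\card{\{x\in X\cap U^n:\beta(x)=\phi^k(\alpha(x))\}}.
\end{equation}

\subsection{Cohomological tools}

We use $\overline{\mathbb Q}_\ell$-sheaves for a prime $\ell\ne p$. Functors are derived, cohomology is taken over $\acFp$, and $\cL(f)$ is the Artin--Schreier sheaf of $\psi\circ f$. We need four published results.

\begin{enumerate}[(F1)]
\item {\it The trace formula} \cite{Fuj97}, \cite[Theorem 2.3.2]{Var07}. Let $Y$ be proper over $\F_p$, and let $\Phi$ be the composite of $\phi$ with an endomorphism of $Y$. For a constructible sheaf $\cF$ and a morphism $\Phi^*\cF\to\cF$, the alternating trace on $H^*(Y,\cF)$ is the sum of the traces on the stalks at the fixed points of $\Phi$. Our maps $\Phi$ have this form because $v_j\ge1$. We apply the formula to extensions by zero on products of projective spaces.
\item {\it Betti numbers} \cite[Theorem 12]{Kat01}. If $Y\subseteq\Aff^{n_1}$ is defined by $n_2$ equations of degree at most $D\ge1$, and $\deg f\le D$, then $\sum_u\dim H^u_c(Y,\cL(f))\le C(n_1,n_2)D^{n_1+n_2}$. The constant does not depend on $p$, and $f=0$ is allowed.
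\item {\it Weights} \cite{Del80}, \cite[Sections 4.2 and 5.1--5.4]{BBD82}. The functors $f^*$ and $f_!$ preserve the property of having weights at most $w$. A complex $K$ has this property if and only if each ${}^pH^u(K)$ has weights at most $w+u$. Mixed perverse sheaves have a weight filtration, and pure ones are geometrically semisimple. If the fibers of $f$ have dimension at most $e$, then $f^*$ and $f_!$ raise perverse degrees by at most $e$. If $f$ is smooth of relative dimension $e$ and its nonempty fibers are geometrically connected, then $f^*[e]$ sends a simple perverse sheaf to a simple one or to zero.
\item {\it The Fourier transform} \cite[Section 2]{KL85}. The transform $\FT_\psi$ on $\Aff^h$ is exact for the perverse $t$-structure and raises weights by $h$. It sends geometrically constant sheaves to sheaves supported at the origin.
\end{enumerate}

For a mixed complex $K$, a {\it constituent} of $K$ means a simple subquotient of some ${}^pH^u(K)$. Let $\omega(K)$ be the largest weight of a constituent. All Frobenius eigenvalues on the stalks of $K$ have weight at most $\omega(K)$. By (F3), neither $f^*$ nor $f_!$ increases $\omega$ when $f$ is quasi-finite.

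\subsection{A drop in weight}\label{sub:drop}

\begin{lemma}\label{lem:rigid}
Let $P$ and $P'$ be simple perverse sheaves on $\Aff^h$ over $\acFp$. If there is a nonzero morphism $\alpha^*P\to\beta^*P'$, then $P'$ is constant.
\end{lemma}
\begin{proof}
Let $\widetilde P$ and $\widetilde P'$ be the middle extensions of $\chi^*P[3]$ and $\chi^*P'[3]$ to $(\PP^1)^n$. Let $[a]\colon\Gm^n\to(\PP^1)^n$ be the $a$th power map, which is \'etale. The fiber of $\chi\circ[a]$ over $\chi(z)$ is
\[
\{(M,x)\in G\times\Gm^n: x_u^a=M(z_u)\text{ for all }u\}.
\]
Each function $M\mapsto M(z_u)$ has a simple zero along a divisor at whose generic point the others are units. By Kummer theory the fiber is irreducible. Hence $[a]^*\widetilde P$ is simple or zero, and so is $[b]^*\widetilde P'$. There is a nonzero morphism between their restrictions to $X$, so $[a]^*\widetilde P\cong[b]^*\widetilde P'\ne0$.

Let $\Sigma$ and $\Sigma'$ be the complements of the largest open sets on which $\widetilde P$ and $\widetilde P'$ have lisse cohomology sheaves. They are proper closed subsets of $(\PP^1)^n$ and are stable under the diagonal action of $G$. In particular, each is the closure of its intersection with $\Gm^n$. Also $[a]^{-1}\Sigma=[b]^{-1}\Sigma'$.

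We claim that both are empty. By symmetry we may assume that $b>1$. Since $\gcd(a,b)=1$, the last equality shows that $\Sigma$ is stable when any one coordinate is multiplied by a $b$th root of unity. So the stabilizer of $\Sigma$ in $G^n$ meets each factor nontrivially. These intersections are normalized by the diagonal, and $G(\acFp)$ is simple. Hence the stabilizer is $G^n$, and $\Sigma=\emptyset$. Then $\Sigma'=\emptyset$ too.

Since $(\PP^1)^n$ is simply connected, $\widetilde P'$ is constant. Thus $P'$ is constant and nonzero on the image of $\chi$. Being simple, it is constant.
\end{proof}

Let $\Lambda=\Aff^h\setminus\{0\}$. For $e\ge0$ and a mixed complex $K$ on $\Lambda$ over a finite field, define
\[
\cE_eK=\mathrm{pr}_{3!}\Bigl(\mathrm{pr}_1^*K\otimes\cL\bigl(\lambda'\cdot\beta(x)-\lambda\cdot\phi^e(\alpha(x))\bigr)\Bigr),
\]
where $(\lambda,x,\lambda')$ runs over $\Lambda\times X\times\Lambda$.

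\begin{lemma}\label{lem:drop}
We have $\omega(\cE_eK)\le\omega(K)+2n-1$.
\end{lemma}
\begin{proof}
Let $\jmath\colon\Lambda\to\Aff^h$ be the inclusion. By base change and the projection formula, $\cE_eK$ is a shift of
\[
\jmath^*\FT_\psi\beta_!\alpha^*K_1,\qquad\text{where }K_1=(\phi^e)^*\FT_{\bar\psi}\jmath_!K.
\]
We have $\omega(K_1)\le\omega(K)+h$. Let $P$ be a constituent of $K_1$, of weight $w$. By (F3), $\beta_!\alpha^*P$ has weights at most $w$ and perverse degrees at most $6$. Its constituents thus have weight at most $w+6$, and those of weight $w+6$ make up a pure quotient of ${}^pH^6(\beta_!\alpha^*P)$.

Over $\acFp$, each simple summand $P'$ of that quotient receives a nonzero morphism from $\beta_!\alpha^*P[6]$. Since $\beta^!\cong\beta^*[6]$ there, adjunction gives a nonzero morphism $\alpha^*P\to\beta^*P'$. Lemma \ref{lem:rigid}, applied to a geometric summand of $P$, shows that $P'$ is constant.

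So every constituent of $\beta_!\alpha^*K_1$ is geometrically constant or has weight at most $\omega(K)+h+5$. The functor $\jmath^*\FT_\psi$ kills the first kind and raises the weight of the second by $h$. Finally, $2h+5=2n-1$.
\end{proof}

\subsection{Counting fixed points}

\begin{proposition}\label{prop:count}
If $n\ge4$ and $\Gamma$ is $n$-transitive, then
\[
|\mu_n-1|\le C(n,r)\bigl((a+b)p^{\lceil l/r\rceil}\bigr)^{3nr}q^{-1/(4n)}.
\]
\end{proposition}
\begin{proof}
Put $\Theta=((a+b)p^{\lceil l/r\rceil})^{3nr}$. Implied constants depend only on $n$ and $r$. We estimate $T_n$ in two ways.

{\it First estimate.} By \eqref{eq:T}, $T_n$ is the number of fixed points of $\Phi$ on
\[
\cV_n=\{x\in X^r:\beta(x_j)=\phi^{l_j}(\alpha(x_{j+i}))\text{ for all }j\}.
\]
Each equation determines a M\"obius map $M_j$. This identifies $\cV_n$ with an open subset of the $n$-fold fiber power of $\cY$ over $G^r$, consisting of tuples of distinct solutions. It is nonempty by Lemma \ref{lem:fibers}(iii) and the first claim of Lemma \ref{lem:single}. By flatness all its components dominate $G^r$. So $n$-transitivity makes it irreducible, of dimension $3r$.

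The map $\Phi$ acts on $H^{6r}_c(\cV_n)$ by its degree, which is $q^3$ because $\Phi^{2r}=\phi^{2m}$. For the same reason, an eigenvalue of $\Phi$ on a subquotient of weight $w$ has absolute value $q^{w/(2r)}$. The other cohomology groups have weights at most $6r-1$.

By adjoining one inverse, we can write $X$ as a hypersurface in $\Aff^{n+1}$ so that its equation, $\alpha$, and $\beta$ are polynomials of degree $O(a+b)$. Then (F2) and \eqref{eq:indices} bound the Betti numbers of $\cV_n$ by $O(\Theta)$. By (F1),
\begin{equation}\label{eq:first}
T_n=q^3+O\bigl(\Theta\, q^{3-1/(2r)}\bigr).
\end{equation}

{\it Second estimate.} Detecting the equation in \eqref{eq:T} with additive characters gives $q^hT_n=\card{X\cap U^n}+E$, where
\[
E=\sum_{\lambda\in\F_q^h\setminus\{0\}}\ \sum_{x\in X\cap U^n}\psi\Bigl(\Tr_{\F_q/\F_p}\bigl(\lambda\cdot(\beta(x)-\phi^k(\alpha(x)))\bigr)\Bigr).
\]
Let $Y=\Lambda\times X$, with $\iota$ acting trivially on $\Lambda$. On $Y^r$ put
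\[
f_j=\lambda_j\cdot\bigl(\beta(x_j)-\phi^{l_j}(\alpha(x_{j+i}))\bigr),\qquad
f=\sum_{j=0}^{r-1}f_j,\qquad
g=\sum_{j=0}^{r-1}\sum_{e=0}^{v_j-1}f_j^{p^e}.
\]
Then $f_{j+r}=f_j$ and $f_{j+1}\circ\Phi=f_j^{p^{v_j}}$, so $f\circ\Phi=f+g^p-g$. Hence $\Phi$ lifts to the cover $\zeta^p-\zeta=f$ by $\zeta\mapsto\zeta+g$. The $2r$th iterate of the lift adds $\sum_{e=0}^{2m-1}f^{p^e}$ to $\zeta$, so it equals $\phi^{2m}$. At a fixed point of $\Phi$ we have $g=\Tr_{\F_q/\F_p}(f_0)$. By (F1), $E$ is the alternating trace of the lift on $H^*_c(Y^r,\cL(f))$.

Consider the projection $Y^r\to\Lambda$ given by $\lambda_0$. Take a point $\lambda$ of $\Lambda$ over a finite field, and let $K_\lambda$ be the skyscraper sheaf of rank one and weight zero at $\lambda$. Since
\[
f=\sum_{j=0}^{r-1}\bigl(\lambda_{j+i}\cdot\beta(x_{j+i})-\lambda_j\cdot\phi^{l_j}(\alpha(x_{j+i}))\bigr),
\]
the compactly supported cohomology of $\cL(f)$ on the fiber over $\lambda$ is the stalk at $\lambda$ of $\cE_{l_{(r-1)i}}\cdots\cE_{l_i}\cE_{l_0}K_\lambda$. By Lemma \ref{lem:drop}, its Frobenius eigenvalues have weight at most $(2n-1)r$. By the Leray spectral sequence and (F3), those on $H^*_c(Y^r,\cL(f))$ have weight at most $(2n-1)r+2h$.

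Stratify $\Lambda$ by the first nonzero coordinate. Each resulting stratum of $Y^r$ is affine, with at most $(2n+1)r$ variables and equations in total. So (F2) again bounds the Betti numbers by $O(\Theta)$, and $E=O(\Theta\,q^{n-1/2+h/r})$. With \eqref{eq:X} this gives
\begin{equation}\label{eq:second}
T_n=q^3+O\bigl(\Theta\,q^{3-1/2+h/r}\bigr).
\end{equation}

Use \eqref{eq:first} if $r\le2h+1$, and \eqref{eq:second} otherwise. In either case the saving in the exponent is at least $1/(4h+2)\ge1/(4n)$.
\end{proof}

Because this saving does not depend on $r$, we are free to choose the relation by Dirichlet's approximation theorem.

\begin{theorem}\label{thm:moments}
For every $n\ge1$ there is a constant $C$, depending only on $n$, with the following property. If $d$ has type $(a,b,k)$ with $ab>1$, and every relation has degree at least $n+2$, then
\[
|\mu_n-1|\le C(a+b)^Cq^{-1/(8n)}.
\]
Consequently, along any sequence of such exponents in which $a+b=q^{o(1)}$ and the minimal degree tends to infinity, the proportion of $c\in F^*$ with $Z(c)=j$ tends to $\exp(-1)/j!$ for each $j\ge0$.
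\end{theorem}
\begin{proof}
By \eqref{eq:low} we may assume that $n\ge4$. Put $R=48n^2$. If $m\le R^2$, let $i/r$ be $k/m$ in lowest terms, so that $l=0$. Otherwise Dirichlet's theorem gives a relation with $r\le R$ and $|l|\le m/R$. By Lemma \ref{lem:mobius}, replacing $d$ by $qd$ does not change $\mu_n$, so we may assume that $l\ge0$.

In both cases $r\le R^2$ and $r\lceil l/r\rceil\le2m/R$, whence $p^{3nr\lceil l/r\rceil}\le q^{1/(8n)}$. The group $\Gamma$ contains $\Alt(N)$ and so is $n$-transitive. Proposition \ref{prop:count} gives the bound. The last claim follows from Lemma \ref{lem:mobius} and the method of moments.
\end{proof}

\section{The Spectrum}\label{sec:spectrum}

We now pass from moments to values. One value of density zero needs separate treatment before we can classify the five-valued exponents.

\subsection{Values that occur}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
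Since $3\le a+b\le q^\delta$, a small $\delta$ forces $q$ to be large and $ab\le q$. So $\nu\in\cZ$ by Lemma \ref{lem:mobius}. By the same lemma, it suffices to show that each remaining value equals $Z(M)$ for a proportion of $M\in G_U$ that is bounded below in terms of $J$.

Suppose that $N\ge J+5$, so that the relation is minimal. For integers $z,j\ge0$, Bonferroni's inequality says that
\[
j!\cdot\mathbf 1_{z=j}\ge(z)_j-(z)_{j+1}+\tfrac12(z)_{j+2}-\tfrac16(z)_{j+3}.
\]
Put $z=Z(M)$ and average. For $j\le J$ and small $\delta$, Theorem \ref{thm:moments} makes the average of the right side at least $1/4$.

Suppose that $N<J+5$. Then $a$, $b$, $r$, and $p^l$ are bounded in terms of $J$. Let $\Pi$ be the set of permutations of $N$ points with sign $\varepsilon$ if $2p\mid A$, and let $\Pi=\Sym(N)$ otherwise. The numbers of fixed points of the elements of $\Pi$ are exactly the members of $\cS\setminus\{N-1\}$.

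For $0\le n<\card{\cS}$ the group $\Gamma$ is $n$-transitive, and $\Pi$ is a coset of $\Gamma$. So the $n$th factorial moment of the number of fixed points on $\Pi$ is $1$. Also $\mu_n\to1$ as $q\to\infty$, by \eqref{eq:low} and Proposition \ref{prop:count}. Both distributions are supported on $\cS$, by Proposition \ref{prop:excluded}, and the matrix $((j)_n)$ with $j\in\cS$ and $0\le n<\card{\cS}$ is invertible. So the distribution of $Z(M)$ tends to that of the number of fixed points on $\Pi$.
\end{proof}

\subsection{Relations of degree five}

\begin{lemma}\label{lem:four}
If $N=5$, $l=0$, and $q$ exceeds an absolute constant, then $4\in\cZ$.
\end{lemma}
\begin{proof}
Here $\{A,B\}$ is $\{3,2\}$ or $\{4,1\}$, and $p\nmid AB$, so $p$ is odd. Either $r=1$, or $r=2$ and $\{a,b\}=\{2,1\}$. Let $\cD\subseteq\cV_4$ be the closed set on which the first of the four solutions is multiple. Since $l=0$, we have $r\mid m$, and $\Phi$ is the composite of $\phi^{m/r}$ with an automorphism of $\cY\to G^r$. So $\Phi$ preserves $\cD$. A fixed point in $\cD$ gives an $M\in G_U$ with $Z(M)=4$, since its fiber has only four points.

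The variety $\cD$ is defined by boundedly many equations of bounded degree. By the argument for \eqref{eq:first}, it suffices to show that $\cD$ is irreducible and has positive dimension.

Let $\cY'\subseteq\cY$ be the set of multiple solutions in $\Gm^r$. By Lemma \ref{lem:fibers}(ii), it is parametrized by $w\in\Gm^r$ and M\"obius maps $K_j$ that fix $1$ and satisfy $\prod_jK_j'(1)=A/B$. So it is smooth and irreducible of dimension $3r-1$. Over the open subset where the fiber has four points, the other three solutions form an \'etale cover, and $\cD$ is open in the variety of their orderings. We must show that $\cD$ is nonempty and that this cover has group $\Sym(3)$.

Specialize as in Lemma \ref{lem:fibers}(iii), with $L$ defined by $A/(L(z)-1)=B/(z-1)+\tau$. Then $z=1$ is a multiple solution, and the others satisfy $g(z)=\tau$, where
\[
g(z)=\frac{A}{z^A-1}-\frac{B}{z^B-1}.
\]
This function has exactly three poles, all simple. For general $\tau$ the four solutions are distinct and lie in $\Gm$. They give a point of $\cD$, because each $w_j^a$ and $w_j^b$ is a power of $z$ whose exponent divides $A$ or $B$.

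It remains to find a point at which $g$ has ramification index $2$. By symmetry let $A>B$. For $(A,B)=(3,2)$ we have $g=-1+2z^2+\cdots$ at $0$. For $(A,B)=(4,1)$ we have
\[
g'(z)=\frac{(z+1)^4+4z^2}{(z^3+z^2+z+1)^2}.
\]
The numerator is the product of the coprime quadratics $(z+1)^2\pm2\sqrt{-1}\,z$. Their discriminants $-4\pm8\sqrt{-1}$ cannot both vanish, so $g'$ has a simple zero.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Height two means $a=b=1$, which forces $p=2$ and gives case (i). Here $Z(M)$ counts the fixed points of a semilinear map of a projective line over $\F_q$, and $\nu=2$. So $\cZ\subseteq\{0,1,2,2^{\gcd(k,m)}+1\}$, as in \cite{DFHR06}.

Otherwise choose a type with $3\le a+b\le q^\delta$ and a minimal relation, and arrange that $l\ge0$. Take $\delta$ small enough for Theorem \ref{thm:main}(ii) with $J=7$ and for Lemma \ref{lem:four}. The integer $(ab)^r$ is the part of $AB$ prime to $p$, so $r=1$ whenever that part is prime. When $r=1$, either $d$ or $d^{-1}$ has type $(a,b,l)$, and so has parameter $A/(A-B)$. We go through the values of $N$.

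\begin{itemize}
\item If $N\ge9$, then $\cZ\supseteq\{0,\ldots,5\}$. If $N$ is $6$ or $8$, then $A$ is odd, and $\cZ\supseteq\{0,\ldots,4,6\}$.
\item If $N=7$, then $\cZ\supseteq\{0,\ldots,4,7\}$ unless $2p\mid A$ and $\varepsilon=-1$. In that case $\cZ=\{0,1,2,3,5\}\cup\{\nu\}$. The condition $2p\mid A$ leaves two possibilities for $(p,A,B)$. For $(2,4,3)$ we have $\varepsilon=-1$, and $\nu$ is $2$ for even $m$ and $4$ for odd $m$. For $(3,6,1)$ we have $\varepsilon=-(-1)^m$ and $\nu=3$. This gives $s=4$ in case (v), and case (vi).
\item If $N=5$ and $l=0$, then $\cZ=\{0,\ldots,5\}$ by Lemma \ref{lem:four}. If $N=5$ and $l>0$, then $(p,A,B)$ is $(2,2,3)$ or $(3,3,2)$, and $\cZ=\{0,1,2,3,5\}\cup\{\nu\}$. For the first, $\nu$ is $2$ for even $m$ and $4$ for odd $m$. For the second, $\nu=3$. This gives $s=3$ in case (v), and case (iv).
\item If $N\le4$, then $\card{\cZ}\le5$. Since $ab>1$, we have $l=0$ and $r=1$. Either $\{a,b\}=\{2,1\}$ and $p$ is odd, or $\{a,b\}=\{3,1\}$ and $p=2$. These are cases (ii) and (iii).
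\end{itemize}

The upper bounds in cases (ii)--(vi) use only Theorem \ref{thm:main}(i), so they hold for every $q$.
\end{proof}

\end{document}
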